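\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\Paragraph}[1]{\paragraph{#1}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{Optimal Broadcasting in Directed Radio Networks\\ with Unreliable Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radio networks with unreliable links, modeled as directed dual graphs.
There are $n$ nodes, each reachable from a source over at most $D$ reliable links.
An adaptive adversary switches the other links on and off.
The goal is to deliver the message of the source to every node.
The best known bounds on the time of randomized algorithms have been $\Omega(n)$ and $\cO(n\log^2 n)$ since 2010.
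We show that the optimal time is $\Theta(n\log n)$.
We prove that every randomized algorithm needs $\Omega(n\log D)$ rounds, even with collision detection, a global clock and shared random bits.
We give an algorithm that uses none of these and finishes in $\cO(n\log\frac n\epsilon)$ rounds with probability at least $1-\epsilon$.
When $D$ is known, we obtain expected time $\cO(n(\log D+\log^* n))$.
We also give an explicit deterministic algorithm that works in $\cO(n^{3/2})$ rounds.
This improves the bound $\cO(n^{3/2}\sqrt{\log n})$ and matches the known lower bound.
\end{abstract}

\section{Introduction}

We consider multi-hop radio networks with two kinds of links.
A reliable link carries every transmission.
An unreliable link carries a transmission only when an adversary lets it, and the adversary can use such links to create collisions.
This is the \emph{dual graph} model of Kuhn, Lynch, Newport, Oshman and Richa~\cite{KLNOR}.

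The problem is to broadcast a message from a source to all the nodes, which do not know the topology.
Performance is expressed in terms of the number of nodes~$n$ and the largest distance~$D$ from the source along reliable links.
Randomized broadcasting takes $\cO(n)$ rounds when all the links are reliable~\cite{CR,KP}.
It has been open whether linear time can also be achieved with unreliable links.

\Paragraph{Our results.}

We determine the worst-case time of both randomized and deterministic broadcasting in directed dual graphs, up to constant factors.

Our main result is that a randomized algorithm needs $\Omega(n\log D)$ rounds to succeed even with probability $e^{-c\sqrt D}$, for a constant $c>0$ (Theorem~\ref{thm:lower}).
The algorithm may be fully adaptive and may send messages of any size.
To our knowledge, this is the first superlinear lower bound for randomized broadcasting in the model.

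We give a randomized algorithm that works in $\cO(n\log\frac n\epsilon)$ rounds with probability at least $1-\epsilon$ (Theorem~\ref{thm:upper}).
The optimal time is therefore $\Theta(n\log n)$, both in expectation and with high probability.
A second algorithm uses the knowledge of~$D$ and has expected time $\cO(n(\log D+\log^* n))$ (Theorem~\ref{thm:radius}).
It is optimal in both parameters whenever $\log D=\Omega(\log^* n)$.

Finally, we give an explicit deterministic algorithm with the optimal time $\cO(n\min\{D,\sqrt n\})$ (Theorem~\ref{thm:det}).

The algorithms apply to undirected networks as a special case.
The lower bounds need directed links.

\Paragraph{Previous work.}

Kuhn et al.~\cite{KLNOR} gave the randomized algorithm Harmonic Broadcast, which takes $\cO(n\log^2 n)$ rounds with high probability, and proved the lower bound $\Omega(n)$.
Later work on the model quotes these as the best known bounds; see~\cite{AGKM,GLN}.
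They also gave the deterministic algorithm Strong Select, which takes $\cO(n^{3/2}\sqrt{\log n})$ rounds.
The deterministic lower bounds are $\Omega(n\log n)$ for undirected networks~\cite{KLNOR} and $\Omega(n^{3/2})$ for directed ones; the latter goes back to Clementi, Monti and Silvestri~\cite{CMS04}.

Our randomized algorithms share ideas with the work of Chlebus, De Marco and Kowalski~\cite{CDK} on waking up a single-hop network with many channels.
Their stations transmit with probabilities that decrease with age, and different channels serve different ranges of contention.
The analysis follows the \emph{load} of a round, a sum of transmission probabilities.
Each station adds only a limited amount to the load over time, so few rounds are overloaded.
Similar accounting appears earlier in~\cite{DeMarco} and~\cite{KLNOR}.

Our lower bound loosely resembles this accounting in reverse.
We assign prices to rounds so that a round can be sold only for a limited total, while a node must pay $\Omega(\log D)$ to avoid being blocked.

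Our randomized algorithms use the accounting directly.
They modify Harmonic Broadcast, which repeats each probability $\Theta(\log n)$ times so that every hop succeeds on time with high probability.
We drop the repetitions and analyze a whole path at once.
The deterministic algorithm follows Strong Select.
It gains by using the codes of Kautz and Singleton~\cite{KS} on simulated channels whose rates are fitted to these codes.

\Paragraph{Related work.}

For networks with reliable links only, Czumaj and Rytter~\cite{CR} and Kowalski and Pelc~\cite{KP} obtained the optimal randomized time $\cO(D\log\frac nD+\log^2 n)$.
For deterministic algorithms in such networks, see Clementi et al.~\cite{CMS03}, De Marco~\cite{DeMarco}, and Czumaj and Davies~\cite{CD}.

Ghaffari, Lynch and Newport~\cite{GLN} studied dual graphs with adversaries that cannot see the transmissions of the current round.
Gilbert et al.~\cite{GLNP} considered adversaries that model fading.
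Ahmadi et al.~\cite{AGKM} studied networks in which the reliable subgraph changes over time.

\Paragraph{Structure of this document.}

Section~\ref{sec:prelim} specifies the model.
The lower bound is proved in Section~\ref{sec:lower}.
Section~\ref{sec:rand} presents the general randomized algorithm, and Section~\ref{sec:radius} specializes it to a known~$D$.
Deterministic broadcasting is treated in Section~\ref{sec:det}.

\section{Technical Preliminaries}
\label{sec:prelim}

A \emph{dual graph} consists of two directed graphs $G=(V,E)$ and $G'=(V,E')$ with $E\subseteq E'$.
The links in $E$ are \emph{reliable} and those in $E'\setminus E$ are \emph{unreliable}.
There are $n\ge2$ nodes with distinct labels $1,\ldots,n$, and we identify a node with its label.
A node knows $n$ and its own label.
One node is the \emph{source}, and every node is reachable from it in~$G$.
The largest distance from the source in $G$ is the \emph{radius}.
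We write $D$ for an upper bound on the radius, where $2\le D\le n$.

\Paragraph{Rounds and the adversary.}

An execution proceeds in synchronous rounds.
In a round, each node first decides whether to transmit.
The adversary then switches on a set of unreliable links for this round.
It sees the past execution and the current transmissions, but no future random bits.
A message \emph{reaches} a node if it is sent over a reliable link, or over a link that is on, leading to this node.

A listening node \emph{hears} a message if it is the only message that reaches it.
A node is \emph{isolated} in a round if it is the only transmitter in the whole network.
All the reliable out-neighbors of an isolated node hear it, whatever the adversary does.

\Paragraph{Collisions and clocks.}

Kuhn et al.~\cite{KLNOR} consider several rules for collisions and for starting an execution.
Each of our bounds holds under the rules least favorable to it.

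For the algorithms, a collision may result in silence or in the delivery of one of the messages, as the adversary wishes.
A node does not transmit before it has the source message.
Round numbers, when needed, are attached to this message.

For the lower bounds, all the nodes start together and may transmit at any time.
A node reached by two or more messages, counting its own, obtains a collision signal.
The signal does not depend on which messages collided.
Nodes may also know $D$ and share random bits.

\Paragraph{The task of broadcasting.}

The source is \emph{informed} in round~$0$.
Any other node becomes informed when it receives the source message from an informed node, and it can forward the message from the next round on.
As usual, this is the only way to obtain the message.
The \emph{time} of an execution is the first round by which all the nodes are informed.

\Paragraph{Correlated events.}

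An event determined by a vector of bits is \emph{increasing} if it continues to hold when zeros are changed to ones.

\begin{fact}[Harris~\cite{Harris}]
\label{fact:harris}
If $A$ and $B$ are increasing events determined by finitely many independent random bits, then $\Pr(A\cap B)\ge\Pr(A)\Pr(B)$.
\end{fact}

\section{A Lower Bound}
\label{sec:lower}

We construct a random network in which the message has to travel along a path of \emph{relays}.
Each relay is accompanied by \emph{decoys}, which observe what the relay observes.
The adversary uses transmissions of decoys to block relays.
It does so only in a few layers, so the algorithm learns little about which decoys exist.

Throughout this section, $D$ exceeds a sufficiently large absolute constant, and so does $n\ge D$.
We set
\[
m=\Bigl\lfloor\frac{\sqrt D}{4}\Bigr\rfloor,\qquad
P=\Bigl\lfloor\frac{n}{2m}\Bigr\rfloor,\qquad
\rho=\frac1{8m},\qquad
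T=\Bigl\lfloor\frac{n\ln m}{5000\,m}\Bigr\rfloor .
\]

\Paragraph{The network.}

The graph $G'$ is complete.
Layer~$0$ consists of the source~$u_0$.
It is followed by $m^2$ layers, grouped into $m$ \emph{segments} of $m$ consecutive layers each.
Layer~$i$ contains one relay~$u_i$, and its other nodes are decoys.
A final layer contains all the remaining labels.
The reliable links lead from each $u_i$ to all the nodes of layer $i+1$.
The radius is $m^2+1\le D$.

Segments are generated in order.
To generate one, divide the $mP$ smallest unused labels into $m$ \emph{pools} of $P$ consecutive ones, with a pool $U_i$ for each layer~$i$ of the segment.
Then make the following choices independently:
\begin{enumerate}
\item Choose the relay $u_i$ uniformly from $U_i$.
\item For each $x\in U_i$, draw a bit $\xi_x$ with $\Pr(\xi_x=1)=\rho$. The decoys of layer~$i$ are the labels $x\in U_i\setminus\{u_i\}$ with $\xi_x=1$.
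\item \emph{Mark} layer $i$ with probability $m^{-1/2}$.
\end{enumerate}
Labels that do not become relays or decoys remain unused.

There is one exception: if a segment would get more than $n/(4m)$ decoys, then it gets none.
The expected number of decoys drawn is at most $\rho mP\le n/(16m)$, so the exception has probability at most $1/4$.
The source and the segments use at most $1+m^2+n/4\le n/2$ labels in total.
Hence there are always enough labels for the pools, and the final layer is nonempty.

\Paragraph{The adversary.}

A round is \emph{covered for layer~$i$} if some decoy transmits in it that belongs to layer~$i$ or to an earlier layer of the same segment.
Layer~$0$ is not marked.
Let $\sigma_0=0$.
Let $\sigma_{i+1}$ be the first round after $\sigma_i$ in which $u_i$ transmits and which, in case layer~$i$ is marked, is not covered for layer~$i$.
If there is no such round, then $\sigma_{i+1}=\infty$.

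Suppose that $u_i$ transmits in a round strictly between $\sigma_i$ and $\sigma_{i+1}$.
Then the round is covered, and the adversary switches on the links from one covering decoy to layer $i+1$.
This causes a collision at every node of that layer.
No other unreliable link is ever on.
The strategy needs only the past execution and the current transmissions.

By induction, no node of layer~$i$ is informed before round~$\sigma_i$.
Moreover, no layer is affected by later layers.

The distribution of the network and the rule of the adversary do not depend on the algorithm.
We may therefore fix all the random bits of the algorithm and treat it as deterministic.

\Paragraph{Histories.}

We now consider one segment and condition on all the choices made for earlier segments.
Renumber the layers of this segment as $1,\ldots,m$.
The pools and the round $\sigma_1$ are fixed by the conditioning, and we assume that $\sigma_1$ is finite.
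Through the end of the proof of Lemma~\ref{lem:segment}, we generate this segment without the exception.
Let
\[
I=\{\sigma_1+1,\ldots,\sigma_1+T\}.
\]
For $1\le i\le m+1$, the \emph{history} $h_i$ lists, for each $l<i$, the relay~$u_l$, the round $\sigma_{l+1}$, and whether layer~$l$ is marked.
The history $h_i$ is \emph{open} if $\sigma_i\le\sigma_1+T$.
The segment is \emph{fast} if $h_{m+1}$ is open.

A node of layer~$i$ is reached by the transmissions of the preceding relay.
Those made strictly between $\sigma_{i-1}$ and $\sigma_i$ collide with a decoy, and nothing else reaches the node from outside.
It follows by induction that $h_i$ determines the entire behavior of any given label placed in layer~$i$, whether as a relay or as a decoy.
For $x\in U_i$, let $X(x)\subseteq I$ be the set of rounds of $I$ in which $x$ would transmit if placed in layer~$i$.
This set is determined by~$h_i$.

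A label $x$ is \emph{disclosed} by an open history $h_i$ in either of two cases:
\begin{enumerate}
\item[(a)] it is one of $u_1,\ldots,u_{i-1}$;
\item[(b)] for some marked layer $l<i$, we have $x\in U_1\cup\cdots\cup U_l$ and $\sigma_{l+1}\in X(x)$.
\end{enumerate}
A disclosed label cannot be a decoy of the segment.
The next lemma says that a history gives the algorithm no other advantage.

\begin{lemma}
\label{lem:cover}
Condition on an open history $h_i$, where $i\le m$, on the relay $u_i$, and on whether layer~$i$ is marked.
For $t\in I$, let $a_t$ be the number of labels $x\ne u_i$ in $U_1\cup\cdots\cup U_i$ that are not disclosed by $h_i$ and satisfy $t\in X(x)$.
Then, for every $Y\subseteq I$,
\[
\Pr(\text{all the rounds in $Y$ are covered for layer $i$})\ \ge\ \prod_{t\in Y}\bigl(1-e^{-\rho a_t}\bigr).
\]
\end{lemma}

\begin{proof}
Fix the relays and marks as prescribed, and let the sets $X(x)$ be those determined by~$h_i$.
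By induction on the layers, the rounds $\sigma_2,\ldots,\sigma_i$ take their prescribed values exactly when the following two conditions hold for every marked $l<i$.
Here $x$ ranges over the labels of $U_1\cup\cdots\cup U_l$ other than relays.
\begin{enumerate}
\item[(i)] Each round of $X(u_l)$ strictly between $\sigma_l$ and $\sigma_{l+1}$ lies in $X(x)$ for some $x$ with $\xi_x=1$.
\item[(ii)] We have $\xi_x=0$ for every $x$ with $\sigma_{l+1}\in X(x)$.
\end{enumerate}
Unmarked layers put no condition on the bits.
The conditions~(ii) fix the bits of the disclosed labels, other than relays, to zero.
The conditions~(i) then form an increasing event $A$ in the remaining bits.
So these bits are distributed as independent bits conditioned on~$A$.

Let $B_t$ be the event that $\xi_x=1$ for one of the $a_t$ labels counted in the statement.
It is increasing, and it implies that $t$ is covered for layer~$i$.
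Before conditioning on~$A$, its probability is $1-(1-\rho)^{a_t}\ge1-e^{-\rho a_t}$.
Repeated use of Fact~\ref{fact:harris} gives $\Pr(\bigcap_{t\in Y}B_t\mid A)\ge\prod_{t\in Y}\Pr(B_t)$.
\end{proof}

\Paragraph{Prices and bookings.}

The following bookkeeping is used only in the analysis.
Let
\[
\beta=\frac{\ln m}{4},\qquad \eta=\frac1{\ln n},\qquad K=\lceil16\,m\ln n\rceil .
\]
Then $\eta\le\beta\le m$ and $e^{-\rho K}\le n^{-2}$.
Define
\[
w(c)=
\begin{cases}
\beta & \text{if } c=0,\\
\min\{\beta,\ \eta-\ln(1-e^{-\rho c})\} & \text{if } 1\le c<K,\\
0 & \text{if } c\ge K.
\end{cases}
\]
Labels will \emph{book} rounds of~$I$.
Let $c_t$ be the current number of bookings of round~$t$, initially zero.
The current \emph{price} of $t$ is $w(c_t)$.

We process the layers in order, for as long as the history is open.
Given $h_i$, we examine the labels $x\in U_i$ one at a time, in increasing order.
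\begin{itemize}
\item If the prices of the rounds in $X(x)$ sum to less than $\beta$, then $x$ is \emph{cheap} and books nothing.
\item Otherwise $x$ is \emph{expensive}. It books rounds of $X(x)$ that have positive prices, in increasing order, until the sum of their prices reaches~$\beta$.
\end{itemize}
Afterwards, if $h_{i+1}$ is open, we cancel all the bookings of the labels that it newly discloses.

A positive price is at least $\eta$, so a label makes at most $\lceil\beta/\eta\rceil\le\ln^2n$ bookings.
Which labels of $U_i$ are cheap depends only on~$h_i$.
Layer~$i$ is \emph{weak} if $h_i$ is open and at least half of the labels in $U_i$ are cheap.

\begin{lemma}
\label{lem:weak}
The probability that the segment is fast and has at least $m/2$ weak layers is at most $\exp(-m^{1/4}/8)$.
\end{lemma}

\begin{proof}
Condition on a history $h_i$ for which layer~$i$ is weak.
With probability at least $\frac12m^{-1/2}$, this layer is marked and $u_i$ is cheap.
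Condition also on such an outcome, and let $c_t$ denote the counts at the moment when $u_i$ was examined.
Those bookings belong to labels other than $u_i$ that are not disclosed by~$h_i$.
Hence $a_t\ge c_t$ in Lemma~\ref{lem:cover}.

Let $t\in X(u_i)$.
Since $u_i$ is cheap, we have $w(c_t)<\beta$.
If $c_t<K$, this implies $1-e^{-\rho c_t}\ge e^{-w(c_t)}$.
If $c_t\ge K$, then $1-e^{-\rho c_t}\ge1-n^{-2}$.
By Lemma~\ref{lem:cover} and $T\le n$, all the rounds in $X(u_i)$ are covered with probability at least
\[
e^{-\beta}(1-n^{-2})^T\ \ge\ \tfrac12\,m^{-1/4}.
\]
In that case $h_{i+1}$ is not open.

Thus the history ceases to be open after a weak layer with conditional probability at least $\delta=\frac14m^{-3/4}$.
The probability that it stays open through $m/2$ weak layers is at most $(1-\delta)^{m/2}\le\exp(-m^{1/4}/8)$.
\end{proof}

\begin{lemma}
\label{lem:disclosed}
The probability that the segment is fast and $h_{m+1}$ discloses more than $m+2K\sqrt m$ labels is at most $m^{-1/2}+mT/n^2$.
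\end{lemma}

\begin{proof}
The number of marked layers has mean $\sqrt m$ and variance at most $\sqrt m$.
By Chebyshev's inequality, it exceeds $2\sqrt m$ with probability at most $m^{-1/2}$.

Consider a marked layer~$i$ with $h_i$ open.
If $\sigma_{i+1}=t\in I$, then $t$ is not covered, and $h_{i+1}$ newly discloses $u_i$ and exactly $a_t$ other labels.
By Lemma~\ref{lem:cover}, a given round $t$ with $a_t\ge K$ is not covered with probability at most $n^{-2}$.
Take the union bound over $i$ and~$t$.
Except with probability $mT/n^2$, each marked layer discloses fewer than $K$ labels besides its relay.
An unmarked layer discloses only its relay.
\end{proof}

\begin{lemma}
\label{lem:segment}
The segment is fast with probability at most $1/12$.
\end{lemma}

\begin{proof}
The bounds in Lemmas~\ref{lem:weak} and~\ref{lem:disclosed} sum to at most $1/12$ for large~$D$.
It suffices to show that a fast segment cannot have both fewer than $m/2$ weak layers and at most $m+2K\sqrt m$ disclosed labels.
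Suppose that it does, and consider
\[
\Phi=\sum_{t\in I}\ \sum_{c=0}^{c_t-1}w(c).
\]
A booking increases $\Phi$ by its price, and a cancellation decreases $\Phi$ by at most~$\beta$.

More than $m/2$ layers have more than $P/2$ expensive labels each.
Since $P\ge n/(4m)$, the bookings add at least $\beta mP/4\ge\beta n/16$ to~$\Phi$.
Since $m\le\sqrt n$, the number of cancellations is at most
\[
(m+2K\sqrt m)\ln^2n=\cO(n^{3/4}\ln^3n),
\]
which is at most $n/32$ for large~$n$.
At the end we therefore have
\begin{equation}
\label{eq:phi}
\Phi\ \ge\ \frac{\beta n}{32}=\frac{n\ln m}{128}.
\end{equation}

On the other hand, the function $-\ln(1-e^{-y})$ is decreasing, and its integral over $(0,\infty)$ equals $\pi^2/6$.
So the contribution of one round to $\Phi$ is at most
\[
\sum_{c\ge0}w(c)\ \le\ \beta+K\eta+\frac{\pi^2}{6\rho}\ \le\ m+17m+14m=32m .
\]
This gives $\Phi\le32mT\le\frac{32}{5000}\,n\ln m$, which contradicts~\eqref{eq:phi}.
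\end{proof}

It remains to put the segments together.

\begin{theorem}
\label{thm:lower}
There are constants $c>0$ and $D_0$ such that the following holds for $D_0\le D\le n$.
For every randomized algorithm, there are a directed dual graph with $n$ nodes and radius at most~$D$, and an adversary, for which the algorithm completes broadcasting within $c\,n\ln D$ rounds with probability at most $e^{-c\sqrt D}$.
\end{theorem}

\begin{proof}
Return to the construction with the exception and to the original numbering of layers.
Call the segment that begins with layer~$i$ \emph{slow} if $\sigma_i=\infty$ or $\sigma_{i+m}>\sigma_i+T$.
By Lemma~\ref{lem:segment}, whatever the earlier segments are, a segment is slow with probability at least $1-\frac14-\frac1{12}=\frac23$.
The number of slow segments thus stochastically dominates a binomial variable with parameters $m$ and $2/3$.
By Hoeffding's inequality, it is at least $m/2$ except with probability $e^{-m/18}$.
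When it is at least $m/2$, the final layer is not informed before round
\[
\frac m2\,(T+1)\ >\ \frac{n\ln m}{10^4}.
\]

This holds for every setting of the random bits of the algorithm.
By averaging, it holds for some fixed network and marks, with the probability taken over those bits.
The theorem follows because $m=\Theta(\sqrt D)$.
\end{proof}

\section{A Randomized Algorithm}
\label{sec:randomized}
\label{sec:rand}

Procedure \textsc{Taper}$(\gamma,d)$ is given in Figure~\ref{fig:taper}.
Its parameters satisfy $\gamma\ge1$ and $2\le d\le n$.
It is executed by a set of at most $s$ \emph{participants}, where $\gamma s\le n$, while all other nodes are silent.
Any participants may be informed already when it starts.
We use the notation
\[
N=128\,n,\qquad A=\lceil N/d\rceil .
\]

\begin{figure}[ht]
\hrule\medskip
\textbf{Procedure} \textsc{Taper}$(\gamma,d)$
\medskip\hrule
\begin{tabbing}
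\qquad\=\qquad\=\kill
\> listen until informed\\
\> $a\gets A$\\
\> \texttt{repeat} in each following round\\
\>\> transmit the source message with probability $\min\{1,\,16\gamma/a\}$\\
\>\> $a\gets\min\{a+1,\,N\}$
\end{tabbing}
\hrule
\caption{\label{fig:taper} The code of a participant. The variable $a$ is its \emph{counter}.}
\end{figure}

The \emph{load} $\Psi(t)$ of round~$t$ is the sum of $16\gamma/a$ over the participants informed before this round.
It is determined before the random choices of the round are made.
A round is \emph{light} if $\Psi(t)\le1/2$, and \emph{heavy} otherwise.

\begin{lemma}
\label{lem:heavy}
Every execution has at most $46\gamma s\ln d$ heavy rounds.
\end{lemma}

\begin{proof}
The counters equal to $N$ contribute at most $16\gamma s/N\le1/8$ to the load of a round.
So the smaller counters contribute more than $3/8$ to each heavy round.
The total contribution of one participant, over all the rounds in which its counter is below~$N$, is at most
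\[
\sum_{a=A}^{N-1}\frac{16\gamma}{a}\ \le\ 16\gamma\Bigl(\frac1{128}+\ln d\Bigr)\ \le\ 17\gamma\ln d .
\]
Hence there are at most $\frac83\cdot17\gamma s\ln d$ heavy rounds.
\end{proof}

\begin{lemma}
\label{lem:path}
Let $v_0,\ldots,v_r$ be a path of participants in $G$, where $r\le d$ and $v_0$ is informed at the start.
Let $y>0$, and let $\tau\ge62\gamma s\ln d+43n(y+2)$ be an integer.
Against any adversary, $v_r$ is informed within $\tau$ rounds with probability at least $1-e^{-\gamma y}$.
\end{lemma}

\begin{proof}
After $t$ rounds, let $v_i$ be the informed node of the path with the largest index, and let $a$ be its counter.
Define
\[
Y_t=a+A\,(r-i).
\]
Then $Y_t\ge0$ and $Y_0\le A(d+1)\le2N$.
Suppose that $i<r$.
If the index $i$ grows in the next round, then the new node has just been informed and its counter is~$A$, so $Y_{t+1}\le Y_t-a$.
Otherwise $Y_{t+1}\le Y_t+1$.

If the next round is light, then $v_i$ is isolated in it with probability at least
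\[
\frac{16\gamma}{a}\,\bigl(1-\Psi(t+1)\bigr)\ \ge\ \frac{8\gamma}{a},
\]
and isolation makes the index grow.
Let $\theta=\gamma/N$.
Using $1-e^{-z}\ge\frac12\min\{1,z\}$ for $z\ge0$, together with $a\le N$ and $\gamma\ge1$, we obtain
\[
\frac{8\gamma}{a}\bigl(1-e^{-\theta a}\bigr)\ \ge\ 4\min\Bigl\{\frac\gamma a,\ \gamma\theta\Bigr\}\ \ge\ 4\theta .
\]
Conditioned on the past, the expectation of $e^{\theta(Y_{t+1}-Y_t)}$ is therefore at most $e^\theta(1-4\theta)\le e^{-3\theta}$ in a light round.
It is at most $e^\theta$ in a heavy round.

Let $H_t$ be the number of heavy rounds among the first~$t$.
We have shown that
\[
Z_t=\exp\bigl(\theta\,(Y_t+3t-4H_t)\bigr),
\]
stopped when $v_r$ is informed, is a supermartingale, and $Z_0\le e^{2\gamma}$.
By Lemma~\ref{lem:heavy}, we have $3\tau-4H_\tau\ge N(y+2)$.
So if $v_r$ is not informed within $\tau$ rounds, then $Z_\tau\ge e^{\gamma(y+2)}$.
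By Markov's inequality, this has probability at most $e^{-\gamma y}$.
\end{proof}

\begin{theorem}
\label{thm:upper}
For every $0<\epsilon<1$, procedure \textsc{Taper}$(1,n)$ executed by all the nodes completes broadcasting in $\cO(n\log\frac n\epsilon)$ rounds with probability at least $1-\epsilon$, in any dual graph and against any adversary.
\end{theorem}

\begin{proof}
For each node, apply Lemma~\ref{lem:path} to a shortest path from the source to this node, with $s=d=n$ and $y=\ln(n/\epsilon)$.
Then take the union bound over the nodes.
\end{proof}

The procedure does not depend on~$\epsilon$, so its expected time is $\cO(n\log n)$.
It uses neither labels nor round numbers.
Theorem~\ref{thm:lower} with $D=n$ shows that it is optimal.

\section{A Specialized Randomized Algorithm}
\label{sec:radius}

When $D$ is known, \textsc{Taper}$(1,D)$ informs any one node in $\cO(n\log D)$ rounds with good probability, but it may leave some nodes uninformed.
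As their number decreases, they can afford to transmit more often.

\begin{theorem}
\label{thm:radius}
If a bound $D$ on the radius is known, then broadcasting can be completed in expected time $\cO(n(\log D+\log^* n))$.
\end{theorem}

\begin{proof}
Let $\lambda=\lceil\ln D\rceil$.
Define $\gamma_1=1$, $\gamma_{j+1}=2^{\gamma_j}$ and $s_j=n/(\gamma_j\lambda)$.
The algorithm works in phases.

In phase~$0$, all the nodes execute \textsc{Taper}$(1,D)$ for $\lceil62n\ln D+43n(\ln(8\lambda)+2)\rceil$ rounds.
By Lemma~\ref{lem:path}, the expected number of nodes left uninformed is at most $s_1/8$.
So their number exceeds $s_1$ with probability at most $1/8$.

Phase $j\ge1$ is performed if $s_j\ge1$.
Its participants are the nodes that are uninformed when it begins.
The phase starts with $n$ rounds of round robin, in which an informed node $v$ transmits in the $v$th round.
Then the participants execute \textsc{Taper}$(\gamma_j,D)$ for $320n$ rounds.

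Suppose that there are at most $s_j$ participants, and consider a shortest path from the source to one of them.
Take the longest final part of this path that consists of participants.
Its first node is informed by the end of the round robin.
Since $\gamma_js_j\ln D\le n$, Lemma~\ref{lem:path} applies with $y=4$.
Each participant therefore stays uninformed with probability at most $e^{-4\gamma_j}$.
By Markov's inequality, more than $s_{j+1}$ nodes stay uninformed with probability at most
\[
\frac{s_j\,e^{-4\gamma_j}}{s_{j+1}}\ \le\ e^{-3\gamma_j}.
\]
These bounds sum to less than $1/8$.
We have $s_{j+1}<1$ after $\cO(\log^* n)$ phases, so all the nodes are then informed with probability at least $3/4$.
The argument holds for any initially informed set that contains the source.
Repeating the whole schedule gives the bound on the expected time.
\end{proof}

\section{A Deterministic Algorithm}
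\label{sec:det}

We simulate several channels by dividing the rounds among them, and let each channel serve one range of contention.
The result of this section is the following.

\begin{theorem}
\label{thm:det}
There is an explicit deterministic algorithm that completes broadcasting in $\cO(n\min\{D,\sqrt n\})$ rounds without knowing~$D$.
Every deterministic algorithm needs $\Omega(n\min\{D,\sqrt n\})$ rounds on some directed dual graph of radius at most~$D$.
\end{theorem}

The lower bound is essentially known~\cite{CMS04,KLNOR}, and we include a proof for completeness.
We write $\lg$ for the binary logarithm and let $J=\lceil\frac12\lg n\rceil$.

\begin{lemma}
\label{lem:code}
For $1\le j\le J$, there is an explicit sequence of $\ell_j$ sets of labels, where $\ell_j$ is a power of two and $\ell_j\le16\cdot4^j(J-j+1)^2$, with the following property.
For every set $S$ of at most $2^j$ labels and every $v\in S$, some set in the sequence meets $S$ in exactly $\{v\}$.
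\end{lemma}

\begin{proof}
We use the construction of Kautz and Singleton~\cite{KS}.
Let $r=\lceil(\lg n)/j\rceil$, and let $q$ be the least power of two with $q\ge2^jr$.
Since $q^r\ge n$, we can assign to the labels $v$ distinct polynomials $f_v$ of degree less than $r$ over the field with $q$ elements.
Take the $\ell_j=q^2$ sets $\{v:f_v(a)=b\}$, for all field elements $a$ and~$b$.

The polynomials of the labels in $S\setminus\{v\}$ agree with $f_v$ at fewer than $2^jr\le q$ points in total.
Any other point $a$, with $b=f_v(a)$, gives the required set.
Finally, $j(J-j+1)\ge J$ implies $r\le2(J-j+1)$, and we have $q<2^{j+1}r$.
\end{proof}

\Paragraph{The algorithm.}

Let $\tau_j=2^{j+J+9}$.
Channel~$0$ has the rate $1/2$, and channel~$j$ has the rate $\ell_j/\tau_j$, for $1\le j\le J$.
The rates are powers of $1/2$, and
\[
\sum_{j=1}^J\frac{\ell_j}{\tau_j}\ \le\ \frac1{32}\sum_{i\ge0}\frac{(i+1)^2}{2^i}=\frac38 .
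\]
By Kraft's inequality, the channels can be given pairwise disjoint residue classes of rounds, with the modulus $2^e$ for a channel of rate~$2^{-e}$.

Partition the rounds $0,1,2,\ldots$ into consecutive intervals of length $\tau_j$, called \emph{$j$-frames}.
Each $j$-frame contains exactly $\ell_j$ rounds of channel~$j$.
A node informed during a $j$-frame uses channel~$j$ only in the next $j$-frame.
There it transmits in the $i$th round of the channel if it belongs to the $i$th set of the sequence for~$j$ from Lemma~\ref{lem:code}.
On channel~$0$, all the informed nodes perform round robin indefinitely.

The \emph{waiting interval} of a node consists of the rounds after it is informed, up to and including the first round in which it is isolated.
Channel~$0$ guarantees that its length is at most $2n$.
A $j$-frame is \emph{crowded} if more than $2^j$ nodes become informed during it.

\begin{lemma}
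\label{lem:wait}
The union of the waiting intervals of all the nodes contains $\cO(n^{3/2})$ rounds.
\end{lemma}

\begin{proof}
Consider a node informed in round~$t$.
If the $j$-frame containing $t$ is not crowded, then by Lemma~\ref{lem:code} the node is isolated in the next $j$-frame, so it waits at most $2\tau_j$ rounds.
In particular, the nodes whose $1$-frames are not crowded wait at most $2\tau_1n=\cO(n^{3/2})$ rounds in total.

For any other node, let $F$ be the largest crowded frame containing~$t$, and suppose that it is a $j$-frame.
If $j<J$, then the node waits at most $2\tau_{j+1}=4|F|$ rounds.
If $j=J$, then it waits at most $2n\le|F|$ rounds.
Either way, its waiting interval lies in the interval of length $5|F|$ that begins with~$F$.

The frames $F$ obtained in this way are maximal crowded frames, so distinct ones are disjoint.
More than $|F|/2^{J+9}$ nodes are informed during each of them.
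Their total length is therefore at most $2^{J+9}n=\cO(n^{3/2})$.
\end{proof}

\Paragraph{Proof completed.}

Suppose that some node is uninformed at the beginning of a round.
On a shortest path from the source to this node, some informed node has an uninformed successor, and so it has not been isolated yet.
The round thus lies in a waiting interval, and Lemma~\ref{lem:wait} bounds the time by $\cO(n^{3/2})$.
Channel~$0$ alone bounds it by $2nD$.

For the lower bound, let $n\ge16$ and $k=\lfloor\sqrt n/4\rfloor$.
Use the layered network and the adversary of Section~\ref{sec:lower}, with each layer marked and forming a segment of its own.
We now choose the layers deterministically, in order, each with at most $2k$ nodes.
There are $\min\{D-1,\lfloor(n-2)/(4k)\rfloor\}$ of them before the final layer, so at least $n/2$ labels are always unused.

For an unused label $x$, let $X(x)$ be the set of rounds in $(\sigma_i,\sigma_i+k^2]$ in which it would transmit if placed in layer~$i$.
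While some unused label has at least $k$ rounds in $X(x)$ not covered by the decoys chosen for this layer, make it a decoy.
This happens at most $k$ times, so more than $k^2$ labels remain.
At most $k^2$ of them have a round that belongs to no other remaining label.
Choose as the relay a remaining label with no such round.
It has fewer than $k$ uncovered rounds, and we cover each of them with a further decoy.

Then $\sigma_{i+1}>\sigma_i+k^2$.
Summing over the layers gives $\Omega(n\min\{D,\sqrt n\})$ rounds, which completes the proof of Theorem~\ref{thm:det}.

\section{Conclusion}

We showed that broadcasting in directed dual graphs takes $\Theta(n\log n)$ rounds with randomization and $\Theta(n^{3/2})$ rounds without it.
Unreliable links thus raise the worst-case time of randomized broadcasting by a factor of $\Theta(\log n)$.

When the radius is known, the randomized bounds $\Omega(n\log D)$ and $\cO(n(\log D+\log^* n))$ differ only for extremely small~$D$.
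We do not know whether the term $n\log^* n$ is needed.

The undirected case remains open.
There a relay can obtain replies from its neighbors and so behave differently from a decoy, which our lower bound does not allow for.
For undirected networks, the randomized time now lies between $\Omega(n)$ and $\cO(n\log n)$, and the deterministic time between $\Omega(n\log n)$ and $\cO(n^{3/2})$.

\end{document}
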